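\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\PV}{\operatorname{P.V.}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{(-\Delta)^s}

\title[Sharp quantitative Gidas--Ni--Nirenberg theorem]{Sharp Rates in the Quantitative Gidas--Ni--Nirenberg Theorem for the Laplacian and the Fractional Laplacian}
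\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35J61, 35B06, 35B35, 35B50}
\keywords{Fractional Laplacian, Gidas--Ni--Nirenberg theorem, moving planes, Lipschitz stability, optimal exponent}

\begin{document}

\begin{abstract}
We determine the optimal stability exponents for the radial symmetry and monotonicity of nonnegative bounded solutions of
\[
\fl u=k(x)g(u)\quad\text{in }B_1,\qquad u=0\quad\text{in }\R^n\setminus B_1,\qquad n\ge2,\quad 0<s\le1,
\]
with $g$ Lipschitz. Let $\D$ be the distance from being radial and nonincreasing, measured in the uniform norm. For $k,g\ge0$ we prove the linear estimate
\[
\D(u)\le C\,\D(k),
\]
with no lower bound on $u$. This answers a question of Shen and Xie for $s<1$, and one of Ciraolo, Cozzi, Perugini and Pollastro for $s=1$. For sign-changing $g$, the defect $\D(u)$ is at most of order $\osc k$ if $g(0)\ge0$, and of order $(\osc k)^{1/2}$ if $g(0)<0$. Both exponents are optimal. The results extend to nonseparable nonlinearities, to $L^p$ defects, and to rough perturbations of the ball.
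\end{abstract}
\maketitle

\section{Introduction}

Gidas, Ni and Nirenberg \cite{GNN79} proved that positive solutions of semilinear Dirichlet problems in a ball are radially decreasing. Their tool was the moving-plane method of Alexandrov and Serrin \cite{Serrin71}, later simplified in \cite{BN91} and adapted to the fractional Laplacian in, among others, \cite{CLL17,JW16}. If the equation is only close to a symmetric one, it is natural to ask how far the solution can be from a radially decreasing function. A bound by a power of the perturbation was obtained by Ciraolo, Cozzi, Perugini and Pollastro \cite{CCPP24} for the Laplacian, and by Shen and Xie \cite{SX26} for the fractional Laplacian. In both papers the exponent comes from a chain of Harnack inequalities and depends on the data, and both ask for its optimal value.

The purpose of this paper is to answer this question for all orders $0<s\le1$, and with no sign condition on the nonlinearity.

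\subsection{The model problem and the main results}
Let $n\ge2$. For $0<s<1$, the fractional Laplacian is the operator with symbol $|\xi|^{2s}$,
\[
\fl u(x)=c_{n,s}\,\PV\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\]
and for $s=1$ we put $\fl=-\Delta$. We consider
\begin{equation}\label{eq:main}
\begin{cases}
\fl u=k(x)g(u),&x\in B_1,\\
0\le u\le C_0,&x\in B_1,\\
u=0,&x\in\R^n\setminus B_1,
\end{cases}
\end{equation}
where $k:B_1\to[0,\infty)$ is a bounded Borel function and $g:[0,C_0]\to\R$ is Lipschitz. By a solution we mean a weak solution in $H^s(\R^n)$. Such a solution is continuous in $\R^n$, and the class contains the classical solutions of \cite{CCPP24,SX26}.

Write $t_\pm:=\max\{\pm t,0\}$. As in \cite{CCPP24,SX26}, the \emph{defect} of a bounded function $v$ on $B_1$ is
\[
\D(v):=\sup_{0<r<1}\osc_{\partial B_r}v+\sup_{e\in\Sn}\sup_{0\le\rho<r<1}\bigl(v(re)-v(\rho e)\bigr)_+.
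\]
It follows at once that
\begin{equation}\label{eq:Dequiv}
\tfrac12\D(v)\le\sup_{|y|\le|x|<1}\bigl(v(x)-v(y)\bigr)\le\D(v).
\end{equation}
We also use the weaker quantities
\[
\D_{L^p}(k):=\inf\bigl\{\|k-k_0\|_{L^p(B_1)}:\ k_0\text{ is radial and nonincreasing in }|x|\bigr\}.
\]
The choice $k_0(x)=\inf_{|y|\le|x|}k(y)$ shows that $\D_{L^\infty}(k)\le\D(k)$.

Our first result is the linear estimate.

\begin{theorem}[Linear stability]\label{thm:main}
Let $n\ge2$, $0<s\le1$, $g\ge0$ and $\|k\|_\infty\Lip(g)\le L$. Then every solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:mainest}
\D(u)\le C\,\|g\|_{L^\infty([0,C_0])}\,\D(k),
\end{equation}
where $C$ depends only on $n,s,L$. More generally, $\D(k)$ can be replaced by $\D_{L^p}(k)$ for any $p\in(\frac n{2s},\infty]$, with $C$ depending also on $p$.
\end{theorem}

For $s<1$, \cite[Theorem~1.1]{SX26} gives $\D(u)\le C\D(k)^\gamma$ for some $\gamma\in(0,1)$, under the additional hypothesis $\|u\|_\infty\ge1/C_0$. The same paper shows that no exponent larger than one is possible, and leaves the linear estimate open. In the local case we also control the radial derivative.

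\begin{corollary}\label{cor:derivative}
In Theorem~\ref{thm:main}, let $s=1$. Then
\[
\partial_ru\le C\,\|g\|_{L^\infty([0,C_0])}\,\D(k)\qquad\text{in }B_1\setminus\{0\}.
\]
\end{corollary}

For $k\in C^1$, the defect $\D(k)$ is at most $\pi$ times the first-order deficit $\|\nabla_Tk\|_\infty+\|(\partial_rk)_+\|_\infty$ used in \cite{CCPP24}, where $\nabla_T$ is the angular gradient. Hence both estimates of the main theorem of \cite{CCPP24} hold with exponent one.

If $g$ changes sign, the appropriate measure of the perturbation is $\osc_{B_1}k$. The known results then assume a pointwise lower bound on the solution: $u\ge(1-|x|)/C_0$ in \cite{CCPP24}, and $u\ge F(1-|x|)$ in \cite[Theorem~1.3]{SX26}, where the conclusion is a modulus of continuity depending on $F$. No such bound is needed.

\begin{theorem}[Sign-changing nonlinearities]\label{thm:signed}
Let $n\ge2$, $0<s\le1$ and $\|k\|_\infty\Lip(g)\le L$. Put $\omega:=\|g\|_{L^\infty([0,C_0])}\osc_{B_1}k$. Then every solution of \eqref{eq:main} satisfies
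\begin{equation}\label{eq:signedest}
\D(u)\le C\Bigl(\omega+\sqrt{\|k\|_\infty\,g(0)_-\,\omega}\Bigr),
\end{equation}
where $C$ depends only on $n,s,L$.
\end{theorem}

The square root cannot be avoided. Proposition~\ref{prop:sharp} shows that it occurs for $g(t)=t-1$, for every $n\ge2$ and every $s\in(0,1]$.

\subsection{Quantitative moving planes}
Quantitative versions of the moving-plane method go back to Rosset \cite{Rosset94} and to Aftalion, Busca and Reichel \cite{ABR99}. Linear rates are known for Alexandrov's theorem \cite{CV18} and for its nonlocal analogue \cite{CFMN18}. Approximate Gidas--Ni--Nirenberg theorems for other operators can be found in \cite{BP26,Biswas26,CL25,Gatti25}.

We keep the framework of \cite{CCPP24,SX26}. Planes are moved for as long as the reflected difference stays above $-C\eps$, where $\eps$ is the size of the perturbation, and they stop at some distance $\lambda_*$ from the origin. The argument of \cite{SX26} then loses a power twice. Positivity is carried into the cap from one ball of radius comparable to $\lambda_*$ by a Harnack chain, and the critical plane is moved to the origin by means of the $C^s$ regularity of $u$. We replace both steps and add a third.

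First, the reflected difference is positive on a whole layer of thickness comparable to $\lambda_*$ outside the ball. If $u\gtrsim(1-|x|)^\alpha$, the Poisson kernel turns this into an interior gain of order $\lambda_*^{1-s+\alpha}$, which must be $O(\eps)$. Second, we pass from $\lambda_*$ to $\D(u)$ with no loss, by an integral estimate that uses the almost monotonicity of $u$ in place of its regularity. When $g(0)\ge0$, Hopf's lemma gives $\alpha=s$, and the linear rate follows. When $g(0)<0$, Hopf's lemma fails for $u$. We apply it instead to a difference quotient of $u$. This gives $\alpha=1+s$ at the scale $\lambda_*$, and hence $\lambda_*^2\lesssim\eps$.

\subsection{Generalization}
Neither the product structure nor the exact validity of the equation is needed. Let $\G[q]$ denote the weak solution of $\fl v=q$ in $B_1$ with $v=0$ outside $B_1$. Following \cite{SX26}, for $f:B_1\times[0,C_0]\to\R$ set
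\[
\D_x(f;C_0):=\sup_{0\le t\le C_0}\D(f(\cdot,t)).
\]
Theorems~\ref{thm:main} and~\ref{thm:signed} are special cases of the following statement.

\begin{theorem}\label{thm:general}
Let $n\ge2$ and $0<s\le1$. Let $f:B_1\times[0,C_0]\to\R$ be a bounded Borel function with $|f(x,t)-f(x,t')|\le L|t-t'|$, and let $u:B_1\to[0,C_0]$ be any Borel function. Put
\[
\eps:=\D_x(f;C_0)+\sup_{B_1}\bigl|u-\G[f(\cdot,u)]\bigr|,\qquad
\kappa:=\min\Bigl\{\sup_{B_1}f(\cdot,0)_-,\ \|u\|_{L^1(B_1)}\Bigr\}.
\]
Then
\begin{equation}\label{eq:generalest}
\D(u)\le C\bigl(\eps+\sqrt{\kappa\eps}\bigr),
\end{equation}
where $C$ depends only on $n,s,L$.
\end{theorem}

For a solution of $\fl u=f(x,u)$ we simply have $\eps=\D_x(f;C_0)$. The constant does not depend on $C_0$ or on $\|f\|_\infty$. We do not track its dependence on $s$, and we treat $s=1$ directly, not as a limit.

Section~2 collects the linear estimates. Section~3 contains the moving-plane argument and the proofs of the results above. In Section~4 we treat perturbed domains and show that the exponents are optimal.

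\section{Preliminaries}

From now on $L\ge1$, which is no restriction. The letters $c,C$ denote positive constants depending only on $n,s,L$, and any further dependence is shown by a subscript. Differential inequalities are understood in the sense of distributions. We write $d(x):=1-|x|$. For $e\in\Sn$ and $\lambda\ge0$, let
\[
\ell(x):=x\cdot e-\lambda,\qquad H_\lambda:=\{\ell>0\},\qquad\Sigma_\lambda:=B_1\cap H_\lambda,\qquad x^\lambda:=x-2\ell(x)e.
\]
A function $w$ is \emph{antisymmetric} if $w(x^\lambda)=-w(x)$.

Since $|x-y^\lambda|^2=|x-y|^2+4\ell(x)\ell(y)$, for every $\alpha>0$ we have
\begin{equation}\label{eq:kernel}
|x-y|^{-\alpha}-|x-y^\lambda|^{-\alpha}\ge c_\alpha\,\ell(x)\ell(y)\qquad\text{for }x,y\in H_\lambda\cap B_3,
\end{equation}
and the left-hand side is positive for all $x,y\in H_\lambda$. Let $s<1$, and let $z$ be bounded, antisymmetric and smooth near $x\in H_\lambda$, with $z(x)=\min_{H_\lambda}z=-N\le0$. Splitting $\R^n$ into two half-spaces gives
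\begin{equation}\label{eq:atmin}
-\frac{\fl z(x)}{c_{n,s}}=\int_{H_\lambda}\left[\bigl(z(y)+N\bigr)\left(\frac1{|x-y|^{n+2s}}-\frac1{|x-y^\lambda|^{n+2s}}\right)+\frac{2N}{|x-y^\lambda|^{n+2s}}\right]dy.
\end{equation}
We also recall from \cite{Dyda12} that, for $0<s\le1$, there are constants $\gamma_0,\gamma_1>0$ depending only on $n,s$ such that
\begin{equation}\label{eq:dyda}
\fl(\rho^2-|x|^2)_+^s=\gamma_0,\qquad\fl\bigl[x_1(\rho^2-|x|^2)_+^s\bigr]=\gamma_1x_1\qquad\text{in }B_\rho.
\end{equation}

\subsection{Weak Harnack inequalities up to the boundary}
The first lemma combines the antisymmetric Hopf lemma of \cite{CDPPV23,FJ15} with the antisymmetric weak Harnack inequality of \cite{DTV23}. It allows an additive error, as does \cite[Theorem~2.1]{SX26}. We include the short proof.

\begin{lemma}\label{lem:nonlocal}
Let $s<1$, $0\le\lambda<1$, $E\ge0$, and let $B_\rho(x_0)\subset B_1$ with $\ell(x_0)\ge2\rho$. Suppose that $w\in C_c(B_3)$ is antisymmetric and
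\[
w\ge-E\quad\text{in }H_\lambda,\qquad\fl w+Lw\ge-E\quad\text{in }B_\rho(x_0).
\]
Then
\[
w(x)+2E\ge c_\rho\,(\rho-|x-x_0|)^s\int_{H_\lambda}\ell\,w_+\,dy\qquad\text{for }x\in B_\rho(x_0).
\]
\end{lemma}

\begin{proof}
We mollify $w$ with a radial kernel, decrease $\rho$ slightly and increase $E$ slightly. Since the mollifications converge uniformly, it suffices to treat smooth $w$ with $w>-E$ in $\overline{H_\lambda}$.

Put $J:=\int_{H_\lambda}\ell w_+$ and $\phi(x):=(\rho^2-|x-x_0|^2)_+^s$. The quotient $(w+E)/\phi$ attains its minimum $t>0$ over $B_\rho(x_0)$ at some point $\bar x$. The antisymmetric function $z(x):=w(x)-t\phi(x)+t\phi(x^\lambda)$ satisfies $z\ge-E$ in $H_\lambda$, with equality at $\bar x$. As $z+E\ge z_+\ge w_+-t\phi$ in $H_\lambda$, \eqref{eq:kernel} and \eqref{eq:atmin} give
\[
-\fl z(\bar x)\ge c\rho\,(J-Ct).
\]
On the other hand, $w(\bar x)\le t\phi(\bar x)\le t$, and $\bar x$ is at distance at least $2\rho$ from the reflected ball. By \eqref{eq:dyda},
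\[
-\fl z(\bar x)\le E+Lw(\bar x)+C_\rho t\le E+C_\rho t.
\]
Thus $t\ge c_\rho J-E$. The claim follows from $w+E\ge t\phi$ and $\phi\le1$.
\end{proof}

The local counterpart is classical. For an open set $\Omega$, let $\Omega^\rho:=\{x:B_\rho(x)\subset\Omega\}$.

\begin{lemma}\label{lem:local}
Let $\Omega$ be open and convex, with diameter at most $2$. Let $z\ge0$ be locally Lipschitz with $-\Delta z+Lz\ge0$ in $\Omega$. If $x_0\in\Omega^\rho$, then
\[
z(x)\ge c_\rho\,(\rho-|x-x_0|)\int_{\Omega^\rho}z\,dy\qquad\text{for }x\in B_\rho(x_0).
\]
\end{lemma}

\begin{proof}
Apply the weak Harnack inequality with exponent one \cite[Theorem~8.18]{GT01} along chains of balls of radius $\rho/8$ centered in the convex set $\Omega^{\rho/2}$. This gives $\inf_{\Omega^{\rho/2}}z\ge c_\rho\int_{\Omega^\rho}z$. In $B_\rho(x_0)\setminus B_{\rho/2}(x_0)$, compare $z$ with a multiple of Hopf's barrier $e^{-A|x-x_0|^2}-e^{-A\rho^2}$, where $A=A(n,L,\rho)$ is large.
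\end{proof}

\subsection{An antisymmetric maximum principle}
We need the small-volume principle of \cite{BN91,JW16} in a form involving a level set. For $s<1$ the computation is that of \cite[Proposition~2.2]{SX26}.

\begin{lemma}\label{lem:MP}
There is $\nu=\nu(n,s,L)>0$ with the following property. Let $0\le\lambda<1$ and $\eps>0$. Let $w\in C_c(B_3)$ be antisymmetric, and Lipschitz if $s=1$, with
\[
\fl w\ge-L|w|-\eps\quad\text{in }\Sigma_\lambda,\qquad w\ge-\eps\quad\text{in }H_\lambda\setminus\Sigma_\lambda.
\]
If $N:=\sup_{H_\lambda}w_->4\eps$, then the set $S:=\{x\in H_\lambda:w(x)<-N/4\}$ is contained in $\Sigma_\lambda$ and $|S|\ge\nu$.
\end{lemma}

\begin{proof}
Clearly $\overline S\subset\Sigma_\lambda$, and $\fl w\ge-(L+1)N$ in $S$. If $s=1$, the standard bound for subsolutions in $H_0^1(S)$, applied to $-w-N/4$, gives $\frac34N\le C_n|S|^{2/n}(L+1)N$, as required.

If $s<1$, let $w_j\to w$ be mollifications with radial kernels, and let $x_j$ be a minimum point of $w_j$ in $H_\lambda$. For large $j$, the points $x_j$ stay in a compact subset of $S$, we have $w_j(x_j)\le-N/2$, and $w_j-w_j(x_j)\ge N/2$ in $H_\lambda\setminus S$. By \eqref{eq:atmin},
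\[
(L+1)N\ge-\fl w_j(x_j)\ge\frac{c_{n,s}N}2\int_{H_\lambda\setminus S}\frac{dy}{|x_j-y|^{n+2s}}\ge cN|S|^{-2s/n}.
\]
In the last step we used that $|B_r(x_j)\cap H_\lambda\setminus S|\ge|S|$ when $|B_r|=4|S|$.
\end{proof}

\subsection{The Green operator and the Poisson kernel}
We use the following known facts; see \cite{Bucur16,ROS14} for $s<1$ and \cite{GT01} for $s=1$. The operator $\G$ is symmetric and preserves order. If $q\in L^\infty(B_1)$, then $\G[q]\in C^{0,s}(\R^n)$, the quotient $\G[q]/d^s$ extends continuously to $\overline{B_1}$, and
\begin{equation}\label{eq:Gboundary}
|\G[q]|\le C\|q\|_{L^\infty(B_1)}\,d^s\qquad\text{in }B_1.
\end{equation}
The Green function is at most $C|x-y|^{2s-n}$, or a logarithm if $n=2s$. Therefore
\begin{equation}\label{eq:GLp}
\|\G[q]\|_{L^r(B_1)}\le C_{p,r}\|q\|_{L^p(B_1)}\qquad\text{if }0\le\frac1p-\frac1r<\frac{2s}n.
\end{equation}
Finally, let $s<1$ and $D=B_R(x_0)$, with Green operator $\G_D$. If $w\in C_c(\R^n)$ and $\fl w=F\in L^\infty(D)$ in $D$, then
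\begin{equation}\label{eq:poisson}
w(x)=\G_D[F](x)+\int_{\R^n\setminus D}P(x,y)w(y)\,dy\qquad\text{for }x\in D,
\end{equation}
where, for a constant $a_{n,s}>0$,
\[
P(x,y)=a_{n,s}\left(\frac{R^2-|x-x_0|^2}{|y-x_0|^2-R^2}\right)^s\frac1{|x-y|^n},\qquad\int_{\R^n\setminus D}P(x,y)\,dy=1.
\]

\section{Approximate symmetry}

We begin with a uniform Hopf lemma. For $s=1$ it is a variant of the one in \cite{BC98}.

\begin{lemma}\label{lem:lower}
Let $q\in L^\infty(B_1)$ and $z=\G[q]$, with $q+Lz\ge0$. Then $z\ge0$ and $z\ge c\,d^s\int_{B_1}z$ in $B_1$.
\end{lemma}

\begin{proof}
The weak maximum principle for $\fl+L$ gives $z\ge0$. If $s<1$, repeat the proof of Lemma~\ref{lem:nonlocal} with $E=0$ and $B_\rho(x_0)=B_1$, omitting the reflection. The bound $|x-y|^{-n-2s}\ge c$ on $B_3\times B_3$ takes the place of \eqref{eq:kernel}.

If $s=1$, Lemma~\ref{lem:local} with $\rho=1/2$ gives $z\ge c\,d\int_{B_{1/2}}z$. Let $\psi_0,\psi_1\in H_0^1(B_1)$ solve $(-\Delta+L)\psi_0=\mathbf 1_{B_{1/2}}$ and $(-\Delta+L)\psi_1=1$. By the classical Hopf lemma $\psi_1\le C\psi_0$, and so
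\[
\int_{B_1}z=\int_{B_1}(q+Lz)\psi_1\le C\int_{B_1}(q+Lz)\psi_0=C\int_{B_{1/2}}z.\qedhere
\]
\end{proof}

All our stability results are deduced from the next proposition.

\begin{proposition}\label{prop:core}
Let $q:B_1\to\R$ be a bounded Borel function, $u=\G[q]$ and $\eps>0$. Assume that $u\ge-\eps$ and
\begin{equation}\label{eq:H}
q(x)-q(y)\le L|u(x)-u(y)|+\eps\qquad\text{whenever }|y|\le|x|<1.
\end{equation}
Put $m:=\int_{B_1}u_+$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\D(u)\le C(\eps+\sqrt{m\eps})$;
\item if $q+Lu\ge-\kappa$ for some $\kappa\ge0$, then $\D(u)\le C(\eps+\sqrt{\kappa\eps})$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:core}}
For $e\in\Sn$ and $\lambda\ge0$, set
\[
w_\lambda(x):=u(x^\lambda)-u(x),\qquad N(e,\lambda):=\sup_{H_\lambda}(w_\lambda)_-.
\]
The function $N$ is continuous. We have $w_\lambda\ge-\eps$ in $H_\lambda\setminus\Sigma_\lambda$. Since $|x^\lambda|\le|x|$ in $H_\lambda$, \eqref{eq:H} gives
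\[
\fl w_\lambda=q(x^\lambda)-q(x)\ge-L|w_\lambda|-\eps\qquad\text{in }\Sigma_\lambda.
\]
Thus Lemma~\ref{lem:MP} applies to $w_\lambda$ for $\lambda<1$. Fix $\lambda_1\in[\frac12,1)$ with $|\Sigma_{\lambda_1}|<\nu$, and put
\[
\sigma:=\frac{1-\lambda_1}{16},\qquad E:=11L\eps.
\]
Then $N(e,\lambda)\le4\eps$ for all $\lambda\ge\lambda_1$. We move the planes in all directions simultaneously, and define
\[
\lambda_*:=\inf\bigl\{\lambda\ge0:\ N(e,\mu)\le5\eps\ \text{ for all }e\in\Sn\text{ and }\mu\ge\lambda\bigr\}\le\lambda_1.
\]
For every $e$ and every $\lambda\ge\lambda_*$,
\begin{equation}\label{eq:super}
w_\lambda\ge-5\eps\quad\text{in }H_\lambda,\qquad\fl w_\lambda+Lw_\lambda\ge-E\quad\text{in }\Sigma_\lambda.
\end{equation}
If $x\ne y$ and $|y|\le|x|$, then $y=x^\lambda$ for $e=\frac{x-y}{|x-y|}$ and $\lambda=\frac{|x|^2-|y|^2}{2|x-y|}$. Hence $\D(u)\le2\sup N$ by \eqref{eq:Dequiv}, and for $x,y\in\R^n$,
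\begin{equation}\label{eq:mono}
u(x)\le u(y)+5\eps\qquad\text{whenever }|x|^2-|y|^2\ge2\lambda_*|x-y|.
\end{equation}
The size of $u$ at distance of order $\lambda$ from the boundary is measured by
\[
a(\lambda):=\min\{u(y):\ \sigma\lambda\le d(y)\le8\sigma\lambda\},\qquad0<\lambda\le1.
\]

\medskip
\noindent\emph{Step I: from the critical plane to the defect.} We prove
\begin{equation}\label{eq:stepI}
\D(u)\le C(\eps+\lambda_*m).
\end{equation}
It suffices to bound $N:=N(e,\mu)$ when $e=e_1$, $0\le\mu<\lambda_*$ and $N>4\eps$. By Lemma~\ref{lem:MP}, we have $u(x)-u(x^\mu)>N/4$ on a set $S\subset\Sigma_\mu$ with $|S|\ge\nu$. Fix $\beta=\beta(n,\nu)>0$ such that $|B_1\cap\{0<x_1\le2\beta\}|\le\nu/2$.

Since $u>N/4-\eps$ on $S$, we have $N\le4\eps+4m/\nu$. This is enough if $3\lambda_*>\beta$, so assume $3\lambda_*\le\beta$. Put $\gamma(x):=u(x^{\lambda_*})-u(x^\mu)$. For $x_1>\beta$,
\[
|x^\mu|^2-|x^{\lambda_*}|^2=4(\lambda_*-\mu)(x_1-\lambda_*-\mu)\ge2\lambda_*|x^\mu-x^{\lambda_*}|.
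\]
Hence \eqref{eq:mono} and \eqref{eq:super} show that, for $x_1>\beta$,
\[
\gamma(x)+5\eps\ge0,\qquad\gamma(x)+5\eps\ge\gamma(x)-w_{\lambda_*}(x)=u(x)-u(x^\mu).
\]
The function $\gamma$ is supported in $B_3$, and $|S\cap\{x_1>2\beta\}|\ge\nu/2$. Therefore
\begin{align*}
\frac{\beta\nu}8N&\le\int_{B_3}(x_1-\beta)_+(\gamma+5\eps)\,dx\\
&\le C\eps+\int_{B_1}u(y)\bigl[(2\lambda_*-y_1-\beta)_+-(2\mu-y_1-\beta)_+\bigr]dy\le C\eps+2\lambda_*m,
\end{align*}
because the bracket lies in $[0,2\lambda_*]$. This proves \eqref{eq:stepI}.

If $\lambda_*=0$, the proposition follows. From now on $\lambda_*>0$.

\medskip
\noindent\emph{Step II: the gain from the boundary.} We claim that, for all $e\in\Sn$ and $\lambda\in[\lambda_*,\lambda_1]$,
\begin{equation}\label{eq:stepII}
w_\lambda(x_0)\ge c_\eta\,\lambda^{1-s}a(\lambda)-C_\eta\eps\qquad\text{whenever }B_{2\eta}(x_0)\subset\Sigma_\lambda.
\end{equation}
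Write $w=w_\lambda$ and $a=a(\lambda)$. By \eqref{eq:super} we may assume $a>0$. Consider the layer
\[
\mathcal A:=\{y:\ \sigma\le\ell(y)\le2\sigma,\ \ 1\le|y|^2\le1+2\sigma\lambda\}.
\]
Since $n\ge2$ and $\lambda+2\sigma\le1-14\sigma$, we have $|\mathcal A|\ge c\lambda$. For $y\in\mathcal A$,
\[
1-|y^\lambda|^2=1-|y|^2+4\lambda\ell(y)\in[2\sigma\lambda,8\sigma\lambda].
\]
So $\sigma\lambda\le d(y^\lambda)\le8\sigma\lambda$, while $u(y)=0$. Thus $w\ge a$ on $\mathcal A$.

\smallskip
\emph{The case $s<1$.} Let $R:=1-\lambda\ge16\sigma$, $D:=B_R(\lambda e)\subset B_1$ and $D^+:=D\cap H_\lambda$. The ball $D$ is invariant under the reflection, and $F:=\fl w$ is bounded and antisymmetric in $D$. By \eqref{eq:poisson}, $w=\G_D[F]+\Phi$ in $D^+$, where
\[
\Phi(x)=\int_{H_\lambda\setminus D}\bigl(P(x,y)-P(x,y^\lambda)\bigr)w(y)\,dy.
\]
The kernel here is nonnegative and has integral at most one. For $y\in\mathcal A$,
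\[
0\le|y-\lambda e|^2-R^2=|y|^2-1+2\lambda(1-y\cdot e)\le3\lambda.
\]
Using $w\ge a\mathbf 1_{\mathcal A}-E$ in $H_\lambda$, the bound $|\mathcal A|\ge c\lambda$ and \eqref{eq:kernel}, we obtain
\[
\Phi(x)\ge c\,a\lambda^{1-s}\,\ell(x)\bigl(R^2-|x-\lambda e|^2\bigr)^s-E\qquad\text{in }D^+.
\]
Put $J:=\int_{H_\lambda}\ell w_+$. In $D^+$ we have $0\le\G_D[\ell]\le C\ell$ by \eqref{eq:dyda}, and $F\ge-Lw_+-E$ by \eqref{eq:super}. As $\G_D$ is symmetric and both $F$ and $\ell$ are antisymmetric,
\[
\int_{D^+}\ell\,\G_D[F]=\int_{D^+}F\,\G_D[\ell]\ge-C(J+E).
\]
Multiplying $w=\G_D[F]+\Phi$ by $\ell$ and integrating over $D^+$, we find $a\lambda^{1-s}\le C(J+E)$. Lemma~\ref{lem:nonlocal} with $\rho=\eta$ gives $J\le C_\eta(w(x_0)+2E)$, and \eqref{eq:stepII} follows.

\smallskip
\emph{The case $s=1$.} Choose $y_0\in\partial B_1$ with $\ell(y_0)=3\sigma/2$, and let $Q:=B_{\sigma/2}(y_0)\subset H_\lambda$. Then $Q\cap\partial B_1\subset\mathcal A$. Define
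\[
z:=\min\{w,a/2\}+E\quad\text{in }\Sigma_\lambda,\qquad z:=a/2+E\quad\text{in }Q\setminus\Sigma_\lambda.
\]
Since $L\ge1$, the function $w+E$ is a nonnegative supersolution of $-\Delta+L$ in $\Sigma_\lambda$, and hence so is $z$. Moreover, $z$ is constant near $Q\cap\partial B_1$, so it is also a supersolution in $Q$. At least half of $B_{\sigma/4}(y_0)$ lies outside $B_1$. Lemma~\ref{lem:local} in $Q$, with $\rho=\sigma/4$, therefore gives $z\ge ca$ in $B_{\sigma/4}(y_0)$. This ball contains $B_{\sigma/16}((1-\sigma/8)y_0)$, whose distance from $\partial\Sigma_\lambda$ is at least $\sigma/16$. Lemma~\ref{lem:local} in $\Sigma_\lambda$, with $\rho=\min\{\eta,\sigma/16\}$, now yields $w(x_0)+E\ge z(x_0)\ge c_\eta a$. This proves \eqref{eq:stepII}.

\smallskip
We apply \eqref{eq:stepII} at the critical plane. As $\lambda_*>0$, continuity of $N$ and compactness of $\Sn$ give a direction $e$ with $N(e,\lambda_*)=5\eps$. By Lemma~\ref{lem:MP}, $w_{\lambda_*}$ is negative on a subset of $\Sigma_{\lambda_*}$ of measure at least $\nu$. For a small $\eta=\eta(n,\nu)$, this subset contains a point $x_0$ with $B_{2\eta}(x_0)\subset\Sigma_{\lambda_*}$. Consequently,
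\begin{equation}\label{eq:critical}
\lambda_*^{1-s}a(\lambda_*)\le C\eps.
\end{equation}
It remains to bound $a(\lambda_*)$ from below. Steps III and IV do this when Lemma~\ref{lem:lower} is not available.

\medskip
\noindent\emph{Step III: positivity at a fixed distance from the boundary.} We prove that, for $0<\tau\le8\sigma$,
\begin{equation}\label{eq:stepIII}
u(y)\ge c_\tau m-C_\tau\eps\qquad\text{whenever }\tau\le d(y)\le8\sigma.
\end{equation}
Write $y=re$, so that $\lambda_1+8\sigma\le r\le1-\tau$, and put $x_0:=(r+\tau/2)e$.

\smallskip
\emph{The case $s<1$.} Take $\lambda:=r+\tau/4$, so that $x_0^\lambda=y$. For every $\mu\ge0$, a change of variables gives
\[
M(\mu):=\int_{H_\mu}(x\cdot e-\mu)\,w_\mu\,dx=\int_{B_1}(\mu-x\cdot e)\,u\,dx.
\]
By \eqref{eq:super}, $M(\lambda_1)\ge-C\eps$. Hence
\[
M(\lambda)=M(\lambda_1)+(\lambda-\lambda_1)\int_{B_1}u\ge8\sigma m-C\eps.
\]
Lemma~\ref{lem:nonlocal} with $\rho=\tau/8$ gives $w_\lambda(x_0)\ge c_\tau m-C_\tau\eps$. Since $u(y)\ge w_\lambda(x_0)-\eps$, we get \eqref{eq:stepIII}.

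\smallskip
\emph{The case $s=1$.} Here we quantify the positivity of nonnegative solutions in a ball, which goes back to Castro and Shivaji \cite{CS89}. Put $b:=u_+(y)+5\eps$ and $Q:=B_{\sigma\tau}(x_0)$. For $x\in Q$ we have $r+\tau/4\le|x|<1$ and
\[
\frac{|x|^2-|y|^2}{2|x-y|}\ge r\,\frac{1-2\sigma}{1+2\sigma}\ge r-4\sigma\ge\lambda_*.
\]
So $|u|\le b$ in $Q$, by \eqref{eq:mono}. Testing $-\Delta u=q$ with a nonnegative bump function supported in $Q$, we find $\bar x\in Q$ with $q(\bar x)\ge-C_\tau b$. By \eqref{eq:H}, for $|\xi|<r+\tau/4$,
\[
q(\xi)\ge q(\bar x)-L|u(\xi)|-Lb-\eps\ge-Lu(\xi)-C_\tau b.
\]
Thus $u+C_\tau b$ is a nonnegative supersolution of $-\Delta+L$ in $B_{r+\tau/4}$. Lemma~\ref{lem:local} at the point $y$, with $\rho=\tau/4$, gives $\int_{B_r}u_+\le C_\tau b$. Finally, \eqref{eq:mono} gives $u(r'\theta)\le u(r''\theta)+5\eps$ for $\theta\in\Sn$ and $\lambda_1\le r''\le r\le r'$. Averaging over $r''$ and integrating, we obtain $\int_{B_1\setminus B_r}u_+\le C(\int_{B_r}u_++\eps)$. Hence $m\le C_\tau b$, which implies \eqref{eq:stepIII}.

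\medskip
\noindent\emph{Step IV: growth of order $1+s$.} We show that there is $\lambda_0=\lambda_0(n,s,L)\in(0,\frac1{32}]$ such that
\begin{equation}\label{eq:stepIV}
a(\lambda_*)\ge c\,\lambda_*^{1+s}m-C\eps\qquad\text{if }\lambda_*\le\lambda_0.
\end{equation}
Let $\lambda_*\le\frac1{32}$, and let $y$ be a point where the minimum defining $a(\lambda_*)$ is attained. After a rotation, $y=(1-3h)e_1$ with $\sigma\lambda_*/3\le h\le\lambda_*$. In this step all reflections are in the direction $e_1$. Define
\[
v(x):=u(x-he_1)-u(x+he_1),\qquad\Omega:=\{x:\ x_1>\lambda_*,\ |x+he_1|<1\}.
\]
By \eqref{eq:mono} and \eqref{eq:H},
\begin{equation}\label{eq:v}
v\ge-5\eps\quad\text{in }\{x_1\ge\lambda_*\},\qquad\fl v+Lv\ge-E\quad\text{in }\Omega.
\end{equation}
Write $x=(x_1,x')$ and let $Z:=\{\frac14<x_1<\frac34,\ |x'|<\frac1{16}\}$. Integration in $x_1$ gives
\[
\int_Zv\,dx=\int_{\{|x_1-\frac34|<h,\ |x'|<\frac1{16}\}}w_{1/2}\,dx.
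\]
On the last set we have $w_{1/2}\ge cm-C\eps$, by \eqref{eq:stepII} with $\lambda=\frac12$, $\eta=\frac1{16}$ and by \eqref{eq:stepIII}. Therefore
\begin{equation}\label{eq:Z}
\int_Zv\,dx\ge c\,hm-C\eps.
\end{equation}
Put $\rho:=\frac1{16}$, $x_0:=(1-h-\rho)e_1$ and $\bar x:=(1-2h)e_1$. Then $B_\rho(x_0)\subset\Omega\cap\{x_1>\frac12\}$ and $Z\subset\Omega^\rho$. Moreover,
\begin{equation}\label{eq:xbar}
\rho-|\bar x-x_0|=h,\qquad v(\bar x)\le u(y)+\eps.
\end{equation}

\smallskip
\emph{The case $s=1$.} Lemma~\ref{lem:local}, applied to $v+E$ in $\Omega$, gives $v(\bar x)+E\ge ch\int_Zv$. Together with \eqref{eq:Z} and \eqref{eq:xbar}, this proves \eqref{eq:stepIV}.

\smallskip
\emph{The case $s<1$.} The function $v$ may be negative in $\{x_1<0\}$, and it is not antisymmetric. Step I allows us to correct this at a small cost. Let $\zeta(x):=\min\{1,(x_1/\lambda_*-1)_+\}$, and let $W$ be the function which is odd in $x_1$ and equals $\zeta v$ in $H_0$. Then $W\in C_c(B_3)$, $W\ge-5\eps$ in $H_0$, and $W=v$ in $\{x_1\ge2\lambda_*\}$. Fix $x\in B_\rho(x_0)$ and put $K(\xi):=c_{n,s}|x-\xi|^{-n-2s}$. We have
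\begin{align*}
\fl(v-W)(x)&=\int_{\R^n}(W-v)K\,d\xi\\
&=\int_{\{0<\xi_1<2\lambda_*\}}(\zeta-1)\,v\,\bigl(K(\xi)-K(\xi^0)\bigr)d\xi-\int_{\{\xi_1<0\}}\bigl(v(\xi)+v(\xi^0)\bigr)K(\xi)\,d\xi.
\end{align*}
The second inequality in \eqref{eq:Dequiv} extends by continuity to all $|y|\le|x|$, since $u$ vanishes outside $B_1$. Hence $v\ge-\D(u)$ in $H_0$ and $|w_0|\le\D(u)$ in $\R^n$. As $0\le K(\xi)-K(\xi^0)\le K(\xi)$ in $H_0$, the first integral is at most $C\lambda_*\D(u)$. For the second, observe that
\[
v(\xi)+v(\xi^0)=w_0(\xi+he_1)-w_0(\xi-he_1),
\]
and that $K\mathbf 1_{\{\xi_1<0\}}$ has total variation at most $C$. Moving the translations onto this function, we see that the second integral is at most $Ch\D(u)$ in absolute value. By \eqref{eq:stepI} and \eqref{eq:v}, it follows that
\[
\fl W+LW\ge-C(\eps+\lambda_*^2m)\qquad\text{in }B_\rho(x_0).
\]
Now apply Lemma~\ref{lem:nonlocal} to $W$, with $\lambda=0$, at the point $\bar x$. Since $\int_{H_0}x_1W_+\ge\frac14\int_Zv$, \eqref{eq:Z} and \eqref{eq:xbar} give
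\[
u(y)\ge c\lambda_*^{1+s}m-C\lambda_*^2m-C\eps.
\]
Because $s<1$, the second term is absorbed by the first when $\lambda_0$ is small. This proves \eqref{eq:stepIV}.

\medskip
\noindent\emph{Step V: conclusion.} If $\lambda_*\le\lambda_0$, then \eqref{eq:critical} and \eqref{eq:stepIV} give $\lambda_*^2m\le C\eps$. If $\lambda_*>\lambda_0$, then \eqref{eq:critical} and \eqref{eq:stepIII} with $\tau=\sigma\lambda_0$ give $m\le C\eps$. In both cases $\lambda_*m\le C\sqrt{m\eps}$, and (i) follows from \eqref{eq:stepI}.

For (ii), apply Lemma~\ref{lem:lower} to $z:=u+\kappa\G[1]\ge u$. By \eqref{eq:Gboundary},
\[
u\ge(c_1m-C_1\kappa)\,d^s\qquad\text{in }B_1,
\]
for some $c_1,C_1>0$ depending only on $n,s,L$. If $c_1m\le2C_1\kappa$, then (ii) follows from (i). Otherwise $a(\lambda_*)\ge c\lambda_*^sm$, and \eqref{eq:critical} gives $\lambda_*m\le C\eps$. Then $\D(u)\le C\eps$ by \eqref{eq:stepI}. \qed

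\subsection{Proof of Theorem~\ref{thm:general}}
Put $q:=f(\cdot,u)$ and $\widetilde u:=\G[q]$. Then $|u-\widetilde u|\le\eps$ in $B_1$, and so $\widetilde u\ge-\eps$. For $|y|\le|x|<1$, \eqref{eq:Dequiv} gives
\begin{align*}
q(x)-q(y)&=\bigl[f(x,u(x))-f(y,u(x))\bigr]+\bigl[f(y,u(x))-f(y,u(y))\bigr]\\
&\le L|\widetilde u(x)-\widetilde u(y)|+3L\eps.
\end{align*}
Furthermore,
\[
q+L\widetilde u\ge-\sup_{B_1}f(\cdot,0)_--L\eps,\qquad\int_{B_1}\widetilde u_+\le\|u\|_{L^1(B_1)}+C\eps.
\]
Apply both parts of Proposition~\ref{prop:core} to $\widetilde u$, with any number $\eps'>3L\eps$ in place of $\eps$, and let $\eps'\downarrow3L\eps$. We obtain $\D(\widetilde u)\le C(\eps+\sqrt{\kappa\eps})$. Since $\D(u)\le\D(\widetilde u)+4\eps$, this proves \eqref{eq:generalest}. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:signed}}
Suppose first that $g\ge0$, and let $k_0$ be radial and nonincreasing. Truncation does not increase $\|k-k_0\|_{L^p}$, so we may assume $0\le k_0\le\|k\|_\infty$. The function $f(x,t):=k_0(x)g(t)$ is $L$-Lipschitz in $t$ and has $\D_x(f;C_0)=0$ and $f(\cdot,0)\ge0$. By \eqref{eq:GLp}, for $p>n/(2s)$,
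\[
\bigl|u-\G[f(\cdot,u)]\bigr|=\bigl|\G[(k-k_0)g(u)]\bigr|\le C_p\|g\|_{L^\infty([0,C_0])}\|k-k_0\|_{L^p(B_1)}.
\]
Theorem~\ref{thm:general} applies with $\kappa=0$. Taking the infimum over $k_0$ proves Theorem~\ref{thm:main}, with \eqref{eq:mainest} following from the case $p=\infty$.

For Theorem~\ref{thm:signed}, take $f(x,t):=k(x)g(t)$. Then $\eps=\D_x(f;C_0)\le2\omega$ and $\kappa\le\|k\|_\infty g(0)_-$, so \eqref{eq:generalest} gives \eqref{eq:signedest}. \qed

\subsection{Proof of Corollary~\ref{cor:derivative}}
Here $u\in C^1(B_1)$. Fix $e\in\Sn$ and $\lambda\in(0,1)$. The set $S:=\{x\in H_\lambda:w_\lambda(x)<0\}$ is contained in $\Sigma_\lambda$, and $w_\lambda=0$ on $\partial S$. In $S$ we have $|w_\lambda|\le\D(u)$, and hence
\[
-\Delta w_\lambda\ge-A,\qquad A:=L\D(u)+\|g\|_{L^\infty([0,C_0])}\D(k).
\]
The maximum principle in $S$ gives $w_\lambda\ge-\frac A2\ell(1-\ell)$, and this inequality then holds in all of $\Sigma_\lambda$. Evaluate it at $(\lambda+t)e$, divide by $t$ and let $t\downarrow0$. We get $\partial_ru(\lambda e)\le A/4$, and \eqref{eq:mainest} completes the proof. \qed

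\section{Consequences and sharpness}

\subsection{Perturbations of the ball}
Since Theorem~\ref{thm:general} allows approximate solutions, it also covers perturbations of the domain. No regularity of the boundary is required.

\begin{corollary}\label{cor:domain}
Let $n\ge2$, $0<s\le1$, and let $\Omega$ be open with $B_1\subset\Omega\subset B_{1+\theta}$, where $0<\theta\le1$. Let $g:[0,C_0]\to\R$ be $L$-Lipschitz with $g(0)\ge0$. If $u$ is a weak solution of $\fl u=g(u)$ in $\Omega$, with zero Dirichlet data and $0\le u\le C_0$, then
\[
\D(u|_{B_1})\le C\,\|g\|_{L^\infty([0,C_0])}\,\theta^s,
\]
where $C$ depends only on $n,s,L$.
\end{corollary}

\begin{proof}
By \eqref{eq:dyda} and comparison, $u\le\gamma_0^{-1}\|g\|_\infty((1+\theta)^2-|x|^2)_+^s$. The function $u-\G[g(u)]$ is $s$-harmonic in $B_1$, and its Dirichlet data lie between $0$ and $C\|g\|_\infty\theta^s$. By the maximum principle it obeys the same bounds in $B_1$. Now apply Theorem~\ref{thm:general} with $f(x,t)=g(t)$.
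\end{proof}

The exponent $s$ is optimal: for $g\equiv1$ and $\Omega=B_{1+\theta/2}(\theta e_1/2)$, we have $u(e_1)-u(-e_1)=\gamma_0^{-1}(2\theta)^s$. For $s=1$, perturbed balls were considered in \cite{Rosset94}, and in \cite{CCPP24} for $C^{3,\alpha}$ perturbations, with an unspecified exponent. Banerjee and Pramanik \cite{BP26} prove an $L^1$ estimate for the fractional $p$-Laplacian in terms of an inradius deficit. Their structural assumptions on $g$ are different from ours, and neither result contains the other.

\subsection{Optimality of the exponents}
For $g\equiv1$ and $k=1+\tau x_1$ with $0<\tau<1$, \eqref{eq:dyda} gives $u=(\gamma_0^{-1}+\tau\gamma_1^{-1}x_1)(1-|x|^2)_+^s$. Thus $\D(u)\ge c\tau$, while $\D(k)$ and $\osc_{B_1}k$ are at most $3\tau$. So the linear rate cannot be improved, as was shown for $s<1$ in \cite[Proposition~4.5]{SX26}. We now prove that the square root in \eqref{eq:signedest} is also optimal.

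\begin{proposition}\label{prop:sharp}
Let $n\ge2$, $0<s\le1$ and $g(t)=t-1$. There exist $\mu>0$ and a radial function $U\in C^1(\R^n)$, positive in $B_1$, with the following property. For all small $\tau>0$ there are $k_\tau\in C(\overline{B_1})$ and a solution $u_\tau$ of $\fl u_\tau=k_\tau g(u_\tau)$ in $B_1$, vanishing outside $B_1$, such that
\[
\|k_\tau-\mu\|_\infty\le C\tau,\qquad\tfrac12U\le u_\tau\le C,\qquad\osc_{B_1}k_\tau\le C\tau^2,\qquad\D(u_\tau)\ge c\tau.
\]
The constants depend only on $n,s$.
\end{proposition}

We use two identities of Ros-Oton and Serra \cite[Theorem~1.4, Proposition~1.6 and Theorem~1.9]{ROS14b}, which are classical for $s=1$. Let $v$ and $w$ be bounded solutions of Dirichlet problems in $B_1$ whose right-hand sides are locally Lipschitz functions of $x\in\overline{B_1}$ and of the unknown. Then $|\nabla v|+|\nabla w|\le Cd^{s-1}$, with $C$ depending on $v$ and $w$, and
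\begin{align}
\int_{B_1}(x\cdot\nabla v)\fl v&=\frac{2s-n}2\int_{B_1}v\fl v-\frac{\Gamma(1+s)^2}2\int_{\partial B_1}\Bigl(\frac v{d^s}\Bigr)^2,\label{eq:poh}\\
\int_{B_1}\bigl(\partial_1v\,\fl w+\partial_1w\,\fl v\bigr)&=-\Gamma(1+s)^2\int_{\partial B_1}\frac v{d^s}\,\frac w{d^s}\,x_1.\label{eq:ibp}
\end{align}
The sign in \eqref{eq:ibp} is that of the corrected arXiv version of \cite{ROS14b}. Identities of this kind are used in a similar way in the nondegeneracy results of \cite{DIS23,FW23}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\emph{Step I: a solution for which Hopf's lemma fails.}
Let $\phi(|\cdot|)>0$ be the first Dirichlet eigenfunction of $\fl$ in the unit ball of $\R^{n+2}$, and let $\mu$ be its eigenvalue. By Bochner's relation \cite[Proposition~1]{DKK17}, the functions $x_i\phi(|x|)$ are Dirichlet eigenfunctions in $B_1\subset\R^n$ with the same eigenvalue. Put $\varphi:=x_1\phi(|x|)$. Eigenfunctions are bounded, by iteration of \eqref{eq:GLp}. By Lemma~\ref{lem:lower} in dimension $n+2$, the boundary value of $\phi/d^s$ is positive. Define
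\[
U(x):=\int_{|x|}^\infty t\phi(t)\,dt.
\]
Then $U\in C^1(\R^n)$ is positive in $B_1$, vanishes outside, and satisfies $\partial_iU=-x_i\phi(|x|)$. Hence $\fl U-\mu U$ equals a constant $-c_0$ in $B_1$. As $\varphi$ changes sign, $\mu$ is larger than the first eigenvalue of $B_1$. Testing with the first eigenfunction shows that $c_0>0$. After multiplying $\phi$ by a positive constant,
\[
\fl U=\mu(U-1)\qquad\text{in }B_1.
\]
The maximum principle implies $U(0)=\max U>1$.

\smallskip
\noindent\emph{Step II: the radial perturbation.}
We first check that $\mu$ has no radial eigenfunction $Y$. If it had one, \eqref{eq:ibp} for $Y$ and $\varphi$ would have left-hand side $\mu\int\partial_1(Y\varphi)=0$. Thus $Y/d^s=0$ on $\partial B_1$. Then \eqref{eq:poh} would give $s\mu\int Y^2=0$, a contradiction.

Therefore, for small $\tau\ge0$, there is a unique radial solution $V_\tau$ of
\[
\fl V_\tau=(\mu-\tau)V_\tau+1-U\quad\text{in }B_1,\qquad V_\tau=0\quad\text{in }\R^n\setminus B_1,
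\]
and $V_\tau\to V_0$ in $L^2$ as $\tau\to0$. Iterating \eqref{eq:GLp} and then using \eqref{eq:Gboundary}, we see that $V_\tau/d^s\to V_0/d^s$ uniformly in $B_1$. By \eqref{eq:ibp} for $V_0$ and $\varphi$,
\[
-\Gamma(1+s)^2\int_{\partial B_1}\frac{V_0}{d^s}\,\frac\phi{d^s}\,x_1^2=\int_{B_1}(1-U)\,\partial_1\varphi=\int_{B_1}\varphi\,\partial_1U=-\int_{B_1}\varphi^2<0.
\]
So the constant boundary value of $V_0/d^s$ is positive. Hence there are $c_1,d_1>0$ such that, for all small $\tau$,
\begin{equation}\label{eq:Vpos}
V_\tau\ge c_1d^s\qquad\text{in }\{0<d<d_1\}.
\end{equation}

\smallskip
\noindent\emph{Step III: the nonradial perturbation.}
Choose $\chi\in C_c^\infty(\{U>1\})$, odd in $x_1$, with $\int\chi\varphi\ne0$. For small $\tau>0$, the number $\mu-\tau$ is not an eigenvalue. Let $W_\tau$ solve
\[
\fl W_\tau=(\mu-\tau)W_\tau+\tau\chi\quad\text{in }B_1,\qquad W_\tau=0\quad\text{in }\R^n\setminus B_1.
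\]
Then $W_\tau$ is odd in $x_1$. As $\tau\to0$, it converges in $L^2$ to the projection of $\chi$ onto the eigenspace of $\mu$, which is not zero. Thus $\|W_\tau\|_\infty\ge c$, and $|W_\tau|\le C_2d^s$ by \eqref{eq:GLp} and \eqref{eq:Gboundary}. Put
\[
b:=c_1/C_2,\qquad u_\tau:=U+\tau V_\tau+b\tau W_\tau.
\]
By \eqref{eq:Vpos}, $u_\tau\ge U$ in $\{0<d<d_1\}$. Since $u_\tau\to U$ uniformly, for small $\tau$ we have $u_\tau\ge U/2$ in $B_1$ and $u_\tau-1\ge c$ on the support of $\chi$. Adding the three equations gives
\[
\fl u_\tau=(\mu-\tau)(u_\tau-1)+b\tau^2\chi=k_\tau g(u_\tau),\qquad k_\tau:=\mu-\tau+\frac{b\tau^2\chi}{u_\tau-1},
\]
where the last quotient is zero outside the support of $\chi$. Hence $\osc_{B_1}k_\tau\le C\tau^2$ and $\|k_\tau-\mu\|_\infty\le C\tau$. Since $U+\tau V_\tau$ is radial and $W_\tau$ is odd in $x_1$, we have $\D(u_\tau)\ge2b\tau\|W_\tau\|_\infty\ge c\tau$.
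\end{proof}

\begin{remark}
The solutions $u_\tau$ are smooth in $B_1$ and have the common lower bound $U/2$. So the exponent $1/2$ is optimal even under the hypotheses of \cite[Theorem~1.3]{SX26}. Replacing $u_\tau$ by $\delta u_\tau$ and $g$ by $t-\delta$, with $\delta>0$, shows that the power of $\kappa$ in \eqref{eq:generalest} is optimal too. Finally, Theorem~\ref{thm:general} is false for $n=s=1$: the function $u=1-\cos2\pi x$ is a nonnegative solution of $-u''=4\pi^2(u-1)$ in $(-1,1)$ which vanishes at $0$ and at $\pm1$.
\end{remark}

\end{document}
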